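\documentclass{amsart}
\usepackage{amssymb,latexsym}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Maximal rank for quadrics]
{Quadrics containing a general curve: a proof by triangulating a polygon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a general element of $W^r_d(X)$, where $X$ is a general curve of genus $g$ and $d\le g+r$. We give a short proof that $S^2(H^0(X,L))\to H^0(X,L^{\otimes 2})$ is injective or surjective (the Maximal Rank Conjecture for quadrics). The rank is found by counting the diagonals of an $(r+2)$-gon that occur in the rotations of one triangulation.
\end{abstract}

\maketitle

\section{Introduction}\label{S1}

A linear map has \emph{maximal rank} if it is injective or surjective. For a line bundle $L$ on a projective curve $X$, write
$$\mu_L: S^2(H^0(X,L))\to H^0(X,L^{\otimes 2})$$
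for the multiplication map. When $L$ is spanned, the kernel of $\mu_L$ is the space of quadrics containing the image of $X$ under $\vert L\vert$.

Put $\rho(g,r,d):=g-(r+1)(g+r-d)$. For a smooth curve $X$ of genus $g$, let $W^r_d(X)$ be the locus of line bundles of degree $d$ with at least $r+1$ independent sections. We give a new proof of the following theorem of Ballico (\cite{b}, Theorem 1), whose surjective half is due to Ballico and Fontanari \cite{bf}.

\begin{theorem}\label{i1}
Let $g\ge 3$, $r\ge 2$ and $d\le g+r$ be integers with $\rho(g,r,d)\ge 0$. If $X\in\mathcal M_g$ and $L\in W^r_d(X)$ are general, then $\mu_L$ has maximal rank.
\end{theorem}

The proof in \cite{b} starts from \cite{bf} and from the work of Ballico and Ellia on non-special curves and on Hilbert schemes, and it treats even and odd $r$ separately. Jensen and Payne \cite{jp} gave a proof by tropical independence on a chain of loops, together with a lifting theorem. Liu, Osserman, Teixidor i Bigas and Zhang \cite{lotz} used limit linear series on a chain of elliptic curves. Larson \cite{l2} proved the conjecture for hypersurfaces of every degree. His argument for quadrics (\cite{l2}, \S 4, recently adapted by Lian \cite{li}) constructs reducible curves by induction on $r$.

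Our proof uses no induction on $r$ and no previously known case, and one construction covers the injective, surjective and non-special ranges. The sides and diagonals of an $(r+2)$-gon index $\binom{r+2}{2}$ points of $\mathbb P^r$ that impose independent conditions on quadrics. A zigzag triangulation gives a chain of lines through the points indexed by its edges. We join several rotations of this chain and count the points that they contain.

Several ingredients are borrowed. Reaching all pairs $(d,g)$ by attaching $(r+2)$-secant rational normal curves and secant lines goes back to Sernesi \cite{s} and to Ballico and Ellia \cite{be}, and is also the method of \cite{b}. Larson \cite{l1} studied the restricted tangent bundle by such degenerations. Our chain is one of the degenerate rational normal curves through $r+2$ points considered by Kapranov \cite{ka}, and encoding a union of lines by a graph is in the spirit of Bayer and Eisenbud \cite{bae}. Rotating a zigzag is Walecki's classical device for decomposing a complete graph (compare \cite{bk}). What seems to be new is to place all the chains on one configuration of points, so that the rank can be read off.

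Besides basic facts on cohomology and on moduli of curves, we use two standard results.

\smallskip
\noindent (I) \emph{For $g,r,d$ as in Theorem \ref{i1}, the space $\mathcal W^r_d$ of pairs $(X,L)$ with $X\in \mathcal M_g$ and $L\in W^r_d(X)$ has exactly one irreducible component dominating $\mathcal M_g$.} See \cite{fl} for $\rho>0$ and \cite{eh} for $\rho=0$. As in the earlier proofs, this serves only to pass from one $L$ to the general $L$.

\smallskip
\noindent (II) \emph{Let $Y$ be a fibre of a flat projective family of nodal curves $\mathcal Y\to B$, and let $f:Y\to\mathbb P^r$ satisfy $H^1(Y,f^*T_{\mathbb P^r})=0$. Then the scheme $\mathrm{Hom}_B(\mathcal Y,\mathbb P^r\times B)$ is smooth over $B$ at $[f]$.} See \cite{ko}, I.2.17 and II.1.7.

\smallskip
The base field $K$ is algebraically closed of characteristic zero. The characteristic matters only when we quote (I).

\section{Proof of Theorem \ref{i1}}\label{S2}

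Set $n:=r+2$ and label the vertices of a convex $n$-gon cyclically by $\mathbb Z/n$. Let $e_i$, $i\in\mathbb Z/n$, be the standard basis of $K^n$, and let $V\subset K^n$ consist of the vectors whose coordinates have sum zero. We take $\mathbb P^r$ to be the space of lines in $V$, and write $T$ for its tangent bundle. To each side or diagonal $\{i,j\}$ of the polygon attach the point
$$P_{ij}:=[e_i-e_j]\in\mathbb P^r .$$
Let $S$ be the set of the $r+2$ points attached to the sides. The vectors $e_i-e_{i+1}$ span $V$, and up to a scalar their only linear relation is that their sum is zero. So $S$ is in linearly general position.

\begin{lemma}\label{e1}
The $\binom{r+2}{2}$ points $P_{ij}$ impose independent conditions on quadrics.
\end{lemma}

\begin{proof}
Since $h^0(\mathcal O_{\mathbb P^r}(2))=\binom{r+2}{2}$, it suffices to show that a quadratic form $Q$ vanishing at all of them is zero. Write $Q=\sum_{i\le j}q_{ij}x_ix_j$ in the basis $u_i:=e_i-e_0$, $1\le i\le r+1$, of $V$. Then $q_{ii}=Q(u_i)=0$, and therefore $q_{ij}=-Q(u_i-u_j)=0$ for $i<j$.
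\end{proof}

List the vertices in the zigzag order
$$(a_0,a_1,\dots,a_{r+1})=(0,1,-1,2,-2,\dots).$$
The steps $\{a_m,a_{m+1}\}$, $0\le m\le r$, are exactly the pairs of distinct vertices with sum $0$ or $1$ in $\mathbb Z/n$. The first and last steps are sides. The other $r-1$ are diagonals, and they cut the polygon into the triangles $\Delta_m:=\{a_{m-1},a_m,a_{m+1}\}$, $1\le m\le r$. The vectors of $V$ supported on $\Delta_m$ define a line $\ell_m\subset\mathbb P^r$, and $P_{ij}\in\ell_m$ if and only if $\{i,j\}\subset\Delta_m$. Put
$$C:=\ell_1\cup\dots\cup\ell_r .$$

\begin{lemma}\label{e2}
The curve $C$ is a nodal chain of $r$ lines containing $S$ in its smooth locus. The restriction map $H^0(\mathcal O_{\mathbb P^r}(1))\to H^0(\mathcal O_C(1))$ is bijective, and $H^1(T\vert_C(-S))=0$.
\end{lemma}

\begin{proof}
Two of the lines meet exactly when their triangles share two vertices, that is, when they are consecutive. So $C$ is a nodal chain, which gives $h^1(\mathcal O_C)=0$ and $h^0(\mathcal O_C(1))=r+1$. Each side lies in exactly one triangle, so the points of $S$ are smooth points of $C$. As $S$ spans $\mathbb P^r$, the restriction map is injective, hence bijective.

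By the Euler sequence and $h^1(\mathcal O_C)=0$, every section of $T\vert_C$ comes from some $A\in H^0(\mathcal O_C(1))\otimes V=\mathrm{End}(V)$. It vanishes at $[v]$ if and only if $Av\in Kv$. If this holds at $r+2$ points in linearly general position, then $A$ is a scalar and the section is zero. Thus $h^0(T\vert_C(-S))=0$. The bundle $T\vert_C$ has rank $r$ and degree $r(r+1)$, so
$$\chi(T\vert_C(-S))=r(r+1)-r(r+2)+r=0,$$
and $h^1$ vanishes too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{i1}]
Put $c:=g+r-d\ge 0$ and $k:=\rho(g,r,d)\ge 0$, so that
$$d=r(c+1)+k,\qquad g=c(r+1)+k.$$
Consider a morphism $f:Y\to\mathbb P^r$ from a connected nodal projective curve. Set $L:=f^*\mathcal O(1)$ and let $\mu_f:H^0(\mathcal O_{\mathbb P^r}(2))\to H^0(Y,L^{\otimes2})$ be the pull-back. The degree and genus of $f$ are $\deg L$ and $p_a(Y)$. Call $f$ \emph{good} if
\begin{enumerate}
\item[(G1)] $H^1(Y,f^*T)=0$;
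\item[(G2)] $H^0(\mathcal O_{\mathbb P^r}(1))\to H^0(Y,L)$ is bijective;
\item[(G3)] $\mu_f$ is injective, or has rank at least $\chi(L^{\otimes 2})=2\deg L+1-p_a(Y)$.
\end{enumerate}
Steps (a) and (b) produce a good map of degree $d$ and genus $g$. Step (c) smooths it.

\medskip
\quad (a) \emph{There is a good map of degree $r(c+1)$ and genus $c(r+1)$.}

The rotation $e_i\mapsto e_{i+1}$ induces an automorphism $\sigma$ of $\mathbb P^r$ preserving $S$. So Lemma \ref{e2} holds for each chain $C_t:=\sigma^t(C)$, $0\le t\le c$. Form the abstract disjoint union of these $c+1$ chains; they may overlap or coincide in $\mathbb P^r$. For each $P\in S$ take a curve $F_P\cong\mathbb P^1$ with $c+1$ distinct points, and glue the $t$-th of them to $P\in C_t$. The result is a connected nodal curve $Y$ with
$$p_a(Y)=n(c+1)-(n+c+1)+1=c(r+1).$$
Let $f:Y\to\mathbb P^r$ be the inclusion on each $C_t$ and the constant map with value $P$ on each $F_P$. Its degree is $r(c+1)$.

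Since $f^*T$ is trivial on each $F_P$, there is an exact sequence
$$0\to\bigoplus_{t=0}^c T\vert_{C_t}(-S)\to f^*T\to\bigoplus_{P\in S}\mathcal O_{F_P}^{\oplus r}\to 0,$$
and (G1) follows from Lemma \ref{e2}.

Given a section of $L$, subtract the unique linear form that agrees with it on $C_0$. The difference vanishes on every $F_P$, because $L$ is trivial there. On each $C_t$ it is then a linear form vanishing on $S$, so it is zero. This proves (G2).

By Lemma \ref{e1}, the rank of $\mu_f$ is at least the number of points $P_{ij}$ in $f(Y)$. Besides $S$, the chain $C_t$ contains the $r-1$ points attached to the diagonals $\{i,j\}$ with
$$i+j\equiv 2t\quad\text{or}\quad i+j\equiv 2t+1 \pmod n .$$
If $2c+2\ge n$, the integers $0,1,\dots,2c+1$ represent every residue modulo $n$. Then $f(Y)$ contains every $P_{ij}$, and $\mu_f$ is injective. If $2c+2<n$, they represent distinct residues. Then no diagonal occurs twice, and the rank is at least
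$$(r+2)+(c+1)(r-1)=2r(c+1)+1-c(r+1)=\chi(L^{\otimes 2}).$$
This proves (G3).

\medskip
\quad (b) \emph{A good map $f:Y\to \mathbb P^r$ yields a good map whose degree and genus are both larger by one.}

By (G2) there are smooth points $y_0,\dots,y_r$ of $Y$ whose images span $\mathbb P^r$. Taking these images as coordinate points, we see that no non-zero quadratic form vanishes on all the lines joining two of them. If $\ker\mu_f\ne0$, choose such a line $\ell=\langle f(y_i),f(y_j)\rangle$ on which some element of $\ker\mu_f$ does not vanish identically. Otherwise choose any of these lines. Glue a copy of $\ell$ to $Y$ at the two points $y_i,y_j$, and let $f':Y'\to\mathbb P^r$ be the resulting map. The degree, the genus and $\chi(L^{\otimes 2})$ each grow by one.

For every vector bundle $E$ on $Y'$ there is an exact sequence
$$0\to E\vert_\ell(-2)\to E\to E\vert_Y\to0 .$$
As $T\vert_\ell(-2)$ is a quotient of $\mathcal O_\ell(-1)^{\oplus (r+1)}$, it has no $H^1$, and the case $E=f'^*T$ gives (G1). The case $E=f'^*\mathcal O(1)$ shows that $H^0(Y',E)$ injects into $H^0(Y,L)$, which gives (G2). Finally, $\ker\mu_{f'}\subseteq\ker\mu_f$, and the inclusion is strict unless $\ker\mu_f=0$. This gives (G3).

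\medskip
\quad (c) \emph{Smoothing.}

Applying (b) $k$ times to the map of (a), we get a good map $f:Y\to\mathbb P^r$ of degree $d$ and genus $g$. The forms $x_i\,dx_j-x_j\,dx_i$ have no common zero on $\mathbb P^r$, so they define a surjection from a direct sum of copies of $T$ onto $\mathcal O(2)$. Since $H^1$ is right exact on a curve, (G1) gives $h^1(Y,L^{\otimes 2})=0$. By (G3), $\mu_f$ has maximal rank.

Mark enough smooth points on $Y$ to make it stable, and let $\mathcal Y\to B$ be an algebraic versal deformation of this pointed curve, with $B$ smooth and irreducible (\cite{acg}, Ch.~XI). The smooth fibres lie over a dense open subset of $B$, which dominates $\mathcal M_g$. By (G1) and (II), $f$ belongs to a family of maps $f_u:Y_u\to\mathbb P^r$, $u\in U$, where $U$ is irreducible and dominates $B$. Put $L_u:=f_u^*\mathcal O(1)$. By semicontinuity we may shrink $U$ around $[f]$ so that every $f_u$ is non-degenerate, with $h^0(L_u)=r+1$ and $h^1(L_u^{\otimes2})=0$. The spaces $H^0(L_u^{\otimes 2})$ then form a vector bundle on $U$, and the maps $\mu_{L_u}=\mu_{f_u}$ form a morphism of vector bundles. It has maximal rank at $[f]$, hence at a general $u$.

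Thus the open subset of $\mathcal W^r_d$ on which $h^0(L)=r+1$, $h^1(L^{\otimes2})=0$ and $\mu_L$ has maximal rank dominates $\mathcal M_g$. By (I) it is dense in the unique dominating component, so it contains a general $L\in W^r_d(X)$ for a general $X$.
\end{proof}

\end{document}
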